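# Finite-Time Collapse in the Maxwell-Pauli Equations

Claude

*Autonomous unpublished manuscript*

## Summary

A one-electron atom with spin, coupled to a classical magnetic field, has no finite ground state energy once the nuclear charge $Z$ exceeds a critical value $Z_c$. Kieffer asked whether this instability appears in the time evolution as blow-up in finite time. We construct finite-energy solutions of the Maxwell-Pauli equations in which the whole electron falls into the nucleus in finite time while the magnetic field energy diverges.

The construction works for every fine structure constant $\alpha$ and an unbounded sequence of values of $Z\alpha^2\|\psi\|_2^2$. It requires adding to the Coulomb potential a bounded, continuous, repulsive term, which may be arbitrarily small. For the exact Coulomb potential we prove only superlinear growth of the energy norm in arbitrarily short times.

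## 1. Introduction

With spin included, the kinetic energy of an electron no longer prevents it from concentrating at a nucleus. Loss and Yau [LY86] found magnetic fields that support states of zero kinetic energy, called zero modes. Under dilations of such a state, the Coulomb energy and the field energy scale alike. Fröhlich, Lieb, and Loss [FLL86] showed that the energy is bounded below for $Z<Z_c$ and unbounded below for $Z>Z_c$.

These results do not say that the atom ever collapses. The evolution conserves energy, the field radiates, and the electron must stay extremely close to a zero mode through infinitely many length scales. The purpose of this paper is to show that this can happen.

### 1.1 The Maxwell-Pauli Equations

Let $p=-i\nabla$, let $\sigma$ be the vector of Pauli matrices, and put
$$D_A=\sigma\cdot(p+A),\qquad B=\operatorname{curl}A,\qquad S[u,v]=\operatorname{Re}\langle\sigma u,v\rangle_{\mathbb C^2},\qquad W[u]=\int\frac{|u|^2}{|x|}.$$
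In the units of [Kie20b], an electron in the field of a static nucleus and a bounded potential $w$ obeys
$$
\begin{cases}
i\partial_t\psi=\big(D_A^2-Z/|x|+w\big)\psi,\\
(\alpha^2\partial_t^2-\Delta)A=-8\pi\alpha^2\,\mathcal P S[\psi,D_A\psi],\\
\operatorname{div}A=0,
\end{cases}\tag{1.1}
$$
where $\mathcal P$ is the projection onto divergence-free fields. Formally, the mass $\|\psi\|_2^2$ and the energy
$$E=\|D_A\psi\|_2^2-ZW[\psi]+\int w|\psi|^2+\frac{\|B\|_2^2+\alpha^2\|\partial_tA\|_2^2}{8\pi\alpha^2}$$
are conserved. A **finite-energy weak solution** is a distributional solution for which $(\psi,A,\partial_tA)$ is weakly continuous with values in $H^1\times H^1\times L^2$.

We call $w$ a **screening potential of order $\theta>0$** if:

- it is a bounded, nonincreasing $C^1$ function of $\rho=|x|>0$, with $\rho w'(\rho)$ bounded;
- $\liminf_{\rho\to0}\rho^{1-\theta}|w'(\rho)|>0$.

For every $\delta>0$, the potential $\delta e^{-|x|^\theta}$ has order $\theta$, and $-\delta/\log(e+1/|x|)$ has every order.

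### 1.2 Motivation and Main Result

If $Z\|\psi\|_2^2<Z_c$, an upper bound on $E$ controls $\|\nabla\psi\|_2$, $\|B\|_2$ and $\|\partial_tA\|_2$ for every bounded $w$. To see this, apply [FLL86] with a slightly larger charge. Kieffer [Kie20a, Kie20b] used energetic stability to construct global weak solutions. He asked whether finite-energy solutions can blow up when the charge is large [Kie20b, §§1.2 and 6.2].

To our knowledge, no blow-up solution was known. Without spin, the system with no nucleus is globally well-posed in the energy space [BT09]. The magnetostatic approximations with spin have local strong and global weak solutions [GMM25]. Blow-up is known for the Zakharov system [GM94, Liu26, Yin26], which also couples a Schrödinger equation to a wave equation, but there the mechanism does not involve zero modes.

**Theorem 1 (Finite-Time Collapse).** *There is $j_0$ such that, for each half-integer $j\ge j_0$, there are numbers*
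$$\kappa_j=(2\pi^2+o(1))\frac{j^2}{\log j},\qquad\theta_j>0$$
*with the following property. Let $\alpha,Z,M>0$ satisfy $4\pi Z\alpha^2M=\kappa_j$, and let $w$ be a screening potential of order $\theta_j$. Then (1.1) has a finite-energy weak solution of mass $M$ on a bounded interval $[0,T)$ for which $E$, $\|D_A\psi\|_2$ and $\|\partial_tA\|_2$ are bounded, while*
$$\||x|\psi(t)\|_2\lesssim T-t,\qquad (T-t)^{-2}\lesssim\|\nabla\psi(t)\|_2\sim\|B(t)\|_2^2\lesssim (T-t)^{-1/\theta_j}.$$

In particular $|\psi(t)|^2\rightharpoonup M\delta_0$ as $t\to T$. For normalized wavefunctions the theorem covers the charges $Z_j=\kappa_j/(4\pi\alpha^2)$. For every sufficiently large $Z$ it gives a collapsing solution with $M\le1$. We make no claim about uniqueness of weak solutions.

We have not been able to remove $w$, so Kieffer's question for the exact Coulomb potential remains open. In that case our method gives the following.

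**Theorem 2 (Norm Growth Without Screening).** *Let $w=0$ and let $j,\alpha,Z,M$ be as in Theorem 1. For every small $\mu>0$ there is a finite-energy weak solution of mass $(1-\mu)M$ on an interval $[0,T_\mu]$, with $T_\mu\to0$ and $E=O(1)$ as $\mu\to0$, such that $\mathcal N=\|\nabla\psi\|_2+\|B\|_2^2+\|\partial_tA\|_2^2$ satisfies*
$$\mathcal N(0)\sim\mu^{-1/(1+\theta_j)},\qquad\mathcal N(T_\mu)\sim\mu^{-1}.$$

### 1.3 Proof Strategy and the $\varepsilon$-Modified System

Measure length in units of $a=4\pi\alpha^2M$, time in units of $\alpha a$, $A$ in units of $1/a$, and mass in units of $M$. Put $\kappa=4\pi Z\alpha^2M$ and $\hbar=4\pi\alpha M$, and keep the name $w$ for the rescaled potential. Let $\eta_\varepsilon$ be a radial mollifier supported in $|x|\le\varepsilon$, and put $\tilde A=\eta_\varepsilon*A$. The **$\varepsilon$-modified system** is
$$
i\hbar\partial_t\psi=\big(D_{\tilde A}^2-\kappa/|x|+w\big)\psi,\qquad
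(\partial_t^2-\Delta)A=-2\,\eta_\varepsilon*\mathcal PS[\psi,D_{\tilde A}\psi],\tag{1.2}
$$
with $\operatorname{div}A=0$. For $\varepsilon=0$ this is (1.1). It conserves the mass and the energy
$$\|D_{\tilde A}\psi\|_2^2-\kappa W[\psi]+\int w|\psi|^2+F(A)+\tfrac12\|\partial_tA\|_2^2,\qquad F(A)=\tfrac12\|\nabla A\|_2^2.\tag{1.3}$$

The collapsing profile minimizes $F/W$ among axially symmetric zero modes with angular momentum $j$. For large $j$ these are thin current rings, and $\kappa_j$ is essentially the inductive energy of such a ring. The admissible set $\mathcal A$, the space $X$, and the set $\mathcal K$ of normalized minimizers are defined in §2.1.

**Theorem 3 (Optimal Rings).** *We have $\kappa_j=(2\pi^2+o(1))j^2/\log j$. For large $j$, the set $\mathcal K$ is nonempty and compact in $H^1$. Every $Q\in\mathcal K$ is divergence-free, belongs to $H^2$, lies in the $X$-interior of $\mathcal A$, and has a one-dimensional space of zero modes with angular momentum $j$.*

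We construct the solution backward from the singularity. Thus we start from an optimal ring of size $\ell_0\ll1$ and show that it expands at a rate independent of $\ell_0$. Write $A_\ell=\ell^{-1}A(\cdot/\ell)$ and $u_\ell=\ell^{-3/2}u(\cdot/\ell)$.

**Theorem 4 (Expansion and Uniform Bounds).** *Let $j$ be large, $\kappa=\kappa_j$, and let $w$ be a screening potential of order $\theta_j$. There are $T>0$ and $Q\in\mathcal K$, with normalized zero mode $\phi$, such that for all small $\ell_0$ and all $0<\varepsilon\le e^{-1/\ell_0}$ the solution of (1.2) with data $(\phi_{\ell_0},Q_{\ell_0},0)$ exists on $[0,T]$ and satisfies*
$$\|D_{\tilde A}\psi\|_2+\|\partial_tA\|_2\lesssim1,\qquad(\ell_0+t^2)^{-1}\lesssim W[\psi]\sim\|\nabla\psi\|_2\sim F(A)\lesssim t^{-1/\theta_j}.$$

Theorem 4 comes from a localized virial inequality. At scale $\ell$ the potential $w$ contributes $\ell^\theta$ to it. We show that everything else is bounded below by $-C\ell^{2\theta}$ on time average. No uniqueness or nondegeneracy of the minimizers is assumed.

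Several ideas are borrowed.

- The backward compactness construction goes back to Merle [Mer90]. It is used at critical mass in [RS11], and with subcritical perturbations in [LMR16, Mat20].
- The localized multiplier is of Morawetz type [Mor68], and the infinite-dimensional use of the Łojasiewicz inequality is due to Simon [Sim83].
- Our weighted Dirac operator is the one on $\mathbb S^3$, as in [ES01].
- Solving for $A$ given a spinor comes from [LY86]. Zero modes are obtained by spectral flow in [PSS17], and the local structure of the potentials carrying them is studied in [Elt02].

Section 2 collects preliminaries and Section 3 proves Theorem 3. Section 4 proves Theorems 4, 1 and 2. Section 5 lists open problems.

## 2. Mathematical Preliminaries

### 2.1 Notation and Definitions

We use cylindrical coordinates $(r,\varphi,x_3)$ and write $\rho=|x|$ and $S[u]=S[u,u]$. The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is linear in its second argument.

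From now on all vector fields are real and equivariant under rotations about the $x_3$-axis, and all spinors satisfy $(-i\partial_\varphi+\sigma_3/2)u=ju$. The system (1.2) preserves these conditions. They imply the pointwise bound
$$(j-\tfrac12)|u|\le|\partial_\varphi u|\le r|\nabla u|.\tag{2.1}$$
We always assume that $j$ is large.

Let $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$, $Y_k=\langle x\rangle^{-k}\dot H^1$ and $L_k^2=\langle x\rangle^{-k}L^2$. Put $\omega=2/(1+|x|^2)$ and $\|u\|_\omega^2=\int\omega|u|^2$. For vector fields, with $\Omega_R=\{R\le|x|\le2R\}$, define
$$N_R(A)=\sup_{u\ne0}\frac{\||A|u\|_{L^2(\Omega_R)}}{\|\nabla u\|_2},\qquad\|A\|_X=\|\nabla A\|_2+\sup_{R\ge2}N_R(A),\qquad|A|_-=\|\langle x\rangle^{-20}A\|_3 .$$
Let $X\subset\dot H^1$ be the corresponding Banach space. Bounded subsets of $\dot H^1$ are precompact for $|\cdot|_-$.

For a small absolute constant $c_0$, fixed below, let
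$$\mathcal A=\{A\in\dot H^1:N_R(A)\le c_0\text{ for all }R\ge2\}.$$
This set is convex and weakly closed. No gauge condition is imposed on it. Define
$$\kappa_j=\inf\Big\{\frac{F(A)}{W[u]}:A\in\mathcal A,\ u\in H^1,\ D_Au=0,\ \|u\|_2=1,\ \tfrac12\le W[u]\le2\Big\},\tag{2.2}$$
and let $\mathcal K$ be the set of potentials of those minimizers that have $W[u]=1$.

### 2.2 Fundamental Results

**Lemma 1 (Multiplier Estimates).** *With absolute constants,*

*(a) $N_R(A)\lesssim\|A\|_{L^3(\Omega_R)}$ and $N_R(A)\lesssim j^{-1}\|rA\|_{L^\infty(\Omega_R)}$;*

*(b) $\||A|u\|_{L^2(|x|>2)}\lesssim\sup_{R\ge2}N_R(A)\,\|\nabla u\|_2$;*

*(c) $\||A|u\|_{L^2(|x|<R)}\lesssim j^{-1}(R\log j)^{1/2}\|\nabla A\|_2\|\nabla u\|_2$.*

*Proof.* Part (a) follows from Sobolev's inequality and (2.1). For (b), localize $u$ to dyadic annuli, control the cutoff errors by (2.1), and sum.

For (c), cover the $(r,x_3)$ half-plane by Whitney squares. On a square of side one, the planar Sobolev inequalities and (2.1) give, for $q\ge4$,
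$$\|A\|_q\lesssim\sqrt q\,\|\nabla A\|_{L^2(\mathbb R^3)},\qquad\|u\|_{2q/(q-2)}\le\|u\|_2^{1-4/q}\|u\|_4^{4/q}\lesssim j^{-1+4/q}\|\nabla u\|_2 .$$
Here the unlabeled norms are taken over the solid torus generated by the square. Take $q=\log j$. By scaling, a square of side $s$ contributes an extra factor $s^{1/2}\lesssim R^{1/2}$. Now sum over the squares. ∎

In particular $H^1\subset X$. We fix $c_0$ so that $\||A|u\|_{L^2(|x|>2)}\le\frac1{10}\|\nabla u\|_2$ for $A\in\mathcal A$.

**Lemma 2 (Fredholm Property).** *Let $A\in\mathcal A$ and $0\le k\le100$. Then $D_A:Y_k\to L_k^2$ is Fredholm of index zero. Its kernel does not depend on $k$, and its range is the annihilator of the kernel. The operator $\omega^{-1}D_A$ with domain $Y_1$ is self-adjoint on $L^2(\omega\,dx)$ and has compact resolvent.*

*Proof.* The map $D_0:\dot H^1\to L^2$ is unitary. Conjugation by $\langle x\rangle^k$ adds an operator of norm $O(1/j)$. The part of $A$ in $|x|>2$ adds one of norm at most $1/10$, and the remaining part is compact. So the index is zero.

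As $k$ increases, the kernel can only shrink and the cokernel can only grow, so both are constant. Symmetry of $D_A$ identifies the range. Finally, $Y_1$ embeds compactly in $L^2(\omega\,dx)$. Hence $\omega^{-1}D_A\pm i$ are injective and of index zero, and therefore onto. ∎

**Lemma 3 (Perturbation of a Simple Zero Mode).** *Let $Q\in\mathcal A$ have kernel $\mathbb C\phi_Q$, with $\|\phi_Q\|_2=1$. Near $Q$ in $X$ there are real-analytic maps $\lambda(A)\in\mathbb R$ and $\phi(A)\in Y_{100}$, equal to $0$ and $\phi_Q$ at $Q$, such that*
$$D_A\phi=\lambda\omega\phi,\qquad\|\phi\|_2=1.$$
*Their derivatives of order $1\le n\le3$ in directions $a_1,\dots,a_n$ are bounded in $\mathbb R\times Y_{40}$ by $C\prod|a_i|_-$. If $\psi=c\phi(A)+\xi\in H^1$ with $\xi\perp\phi(A)$, then*
$$|c\lambda(A)|+\|\nabla\xi\|_2\le C\|D_A\psi\|_2.\tag{2.3}$$

*Proof.* By Lemma 2, the map $(\tau,\xi)\mapsto(D_Q\xi+\tau\omega\phi_Q,\langle\phi_Q,\xi\rangle)$ is an isomorphism from $\mathbb C\times Y_k$ to $L_k^2\times\mathbb C$. Multiplication by $\sigma\cdot a$ maps $Y_k$ to $L_k^2$ with norm $\lesssim\|a\|_X$. Apply the analytic implicit function theorem with the condition $\langle\phi_Q,\phi\rangle=1$, and then normalize.

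For the derivative bounds, differentiate the equation and use $\||a|u\|_{L^2_{k-20}}\lesssim|a|_-\|u\|_{Y_k}$. Estimate (2.3) expresses the stability of the isomorphism for $k=0$. ∎

We write $W(A)=W[\phi(A)]$. By local uniqueness, $\lambda(A)$ and $W(A)$ are invariant under small compactly supported gauge transformations.

**Lemma 4 (Łojasiewicz Inequality [Loj59]).** *If $f$ is real-analytic near $0\in\mathbb R^n$ and $f(0)=0$, there are $C,\gamma>0$ such that $\operatorname{dist}(y,f^{-1}(0))\le C|f(y)|^\gamma$ near $0$.*

## 3. Zero Modes of Large Angular Momentum

In this section all objects are families indexed by $j\to\infty$, and implied constants do not depend on $j$. We write $U\lessapprox V$ for $U\le j^{o(1)}V$, and put $E_j=2\pi^2j^2/\log j$. The letter $\Gamma$ denotes a circle around the $x_3$-axis, and $d$ is the distance to it.

### 3.1 Rings

**Lemma 5 (Inductance Bound).** *Let $\Gamma$ have radius $1+o(1)$, and let $F(A)\lesssim E_j$. Suppose that $u\in H^1$ is normalized, is supported where $d=o(1)$, and satisfies $\|D_Au\|_2\lesssim j^{0.9}$. Then $k=\|(p+A)u\|_2=o(j)$ and $F(A)\ge(1-o(1))E_j$.*

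*If also $F(A)\le(1+o(1))E_j$, then $k\gtrapprox j$ and*
$$\|\nabla(A-A_\Gamma)\|_2=o\Big(\frac j{\sqrt{\log j}}\Big),\qquad A_\Gamma=-\frac{4\pi^2j}{\log j}(-\Delta)^{-1}\big(r|u|^2e_\varphi\big).\tag{3.1}$$
*At distance $d'$ from $\operatorname{supp}u$,*
$$r|A_\Gamma|\le\frac j{\log j}\Big((1+o(1))\log_+\frac1{d'}+C\Big).\tag{3.2}$$

*Proof.* We use the identity
$$\|D_Au\|_2^2=k^2+\langle B,S[u]\rangle.\tag{3.3}$$
The planar Gagliardo-Nirenberg inequality and the diamagnetic inequality give $\|u\|_4^2\lesssim k$. Hence $1\le k\lesssim j^{0.9}+\|B\|_2=o(j)$.

The azimuthal component of $(p+A)u$ is $r^{-1}(j-\sigma_3/2+rA_\varphi)u$. Therefore $I=-r|u|^2e_\varphi$ satisfies $\langle A,I\rangle=(1+o(1))j$.

The mean of $|x-y|^{-1}$ over a coaxial circle of radius $1+o(1)$, at distance $s$ from $x$, is at most $(1+o(1))\pi^{-1}\log_+(1/s)+C/(1+s)$. This gives (3.2). Next use $\log_+(1/s)\le\log k+\log_+(1/(ks))$. The last term has local $L^2$ norm $O(1/k)$, so Cauchy-Schwarz gives
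$$\langle I,(-\Delta)^{-1}I\rangle\le\frac{1+o(1)}{4\pi^2}(\log k+C).$$
Since $\langle A,I\rangle^2\le2F(A)\langle I,(-\Delta)^{-1}I\rangle$, we obtain
$$F(A)(\log k+C)\ge(2\pi^2-o(1))j^2.$$
This proves the claims about $F(A)$ and $k$. Expanding $\|\nabla(A-A_\Gamma)\|_2^2$ proves (3.1). ∎

We call $(A,\Gamma)$ a **ring** if:

- $A\in\mathcal A$ and $F(A)\le(1+o(1))E_j$;
- $\Gamma$ tends to the unit circle in the plane $x_3=0$;
- some normalized $u$ supported in $d\le2j^{-1/2}$ satisfies $\|D_Au\|_2\lesssim j^{0.9}$.

A **quasimode** of a ring is any $u\in Y_1$ with $\|D_Au\|_2\le10j^{0.9}\|u\|_\omega$. Let $\zeta$ be a cutoff equal to $1$ for $d\le3j^{-1/2}$ and to $0$ for $d\ge4j^{-1/2}$. For fields supported in $\mathbb T=\{d\le1/4\}$ put $\|a\|_*=\|a\|_\infty+\|\nabla a\|_2$. If $\|a\|_*\le j^{0.8}$, then $(A+a,\Gamma)$ is again a ring.

**Lemma 6 (Estimates for Quasimodes).** *Let $(A,\Gamma)$ be a ring.*

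*(a) If $u\in Y_k$ vanishes for $d\le3j^{-1/2}$, with $0\le k\le100$, then $\|u\|_{Y_k}\le3\|D_Au\|_{L_k^2}$. Every normalized zero mode has $W[u]=\operatorname{dist}(0,\Gamma)^{-1}+O(j^{-1/2})$.*

*(b) Quasimodes satisfy $-\langle\zeta^2B,S[u]\rangle\gtrapprox j^2\|u\|_\omega^2$, uniformly in $u$.*

*(c) If $g$ is supported in $\operatorname{supp}\zeta$ and $\|g\|_2\lessapprox1/j$, there is $\hat g$ with $\|\hat g\|_*\lessapprox1$ and $|\langle g-\hat g,S[u]\rangle|\le\frac12\|u\|_\omega^2$ for all quasimodes.*

*(d) There is $b$ with $\|b\|_*\lessapprox1$ and $\langle b,S[u]\rangle\ge\|u\|_\omega^2$ for all quasimodes.*

*Proof.* (a) By (3.2), $r|A_\Gamma|\le(\frac12+o(1))j$ on the support of $u$. Hence (2.1), (3.1) and Lemma 1 give
$$\||A|u\|_2\le\big(\tfrac12+\tfrac1{10}+o(1)\big)\|\nabla u\|_2.$$
Apply this to $\langle x\rangle^ku$. For a normalized zero mode we get $\|(1-\zeta)u\|_{Y_{100}}\lesssim j^{1/2}$. By (2.1), its mass and Coulomb energy outside $\operatorname{supp}\zeta$ are $O(1/j)$.

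(b) Let $\|u\|_\omega=1$. By (a), $\|\nabla((1-\zeta)u)\|_2\lesssim j^{0.9}$, so $\|(1-\zeta)u\|_\omega\lesssim j^{-0.1}$. Apply Lemma 5 and (3.3) to $\zeta u$.

(c) The same estimates give $\|(p+A)u\|_2\lesssim j$. Therefore
$$\|\nabla S[u]\|_{L^1(\mathbb T)}\lesssim j,\qquad\|S[u]\|_{L^4(\mathbb T)}\lesssim j^{3/2}.$$
By interpolation, $\|S[u]-\eta_\tau*S[u]\|_{L^2(\operatorname{supp}\zeta)}\lesssim j(j\tau)^{1/3}$. Axial symmetry gives $\|\eta_\tau*g\|_*\lesssim\|g\|_2/\tau$. Take $\hat g=\eta_\tau*g$, with $\tau$ a small multiple of $j^{-1}(1+j\|g\|_2)^{-3}$.

(d) Apply (c) to $g=-j^{-2+o(1)}\zeta^2B$, with the factor chosen by (b) so that $\langle g,S[u]\rangle\ge2\|u\|_\omega^2$. ∎

**Lemma 7 (Existence of Minimizers).** *The infimum (2.2) is attained, and $\kappa_j=(1+o(1))E_j$. The potential of every minimizer is a dilate of an element of $\mathcal K$, and the elements of $\mathcal K$ are rings.*

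*Proof.* *Upper bound.* For $y\in\mathbb R^2$ put
$$m=2\frac{|y|^2-1}{|y|^2+1},\qquad a=(m-1)(-y_2,y_1),\qquad v=e^{-|y|^2/2}\begin{pmatrix}1\\ i(y_1+iy_2)\end{pmatrix}.$$
Direct computation gives $(\sigma_1(p_1+a_1)+\sigma_2(p_2+a_2)+m\sigma_3)v=0$.

On spinors of the form $r^{-1/2}e^{i(j-\sigma_3/2)\varphi}u(r,x_3)$, the operator $D_A$ acts on $u$ as
$$\sigma_3(p_3+A_3)+\sigma_1(p_r+A_r)+\sigma_2(j/r+A_\varphi).$$
The triple $(\sigma_3,\sigma_1,\sigma_2)$ is unitarily equivalent to $(\sigma_1,\sigma_2,\sigma_3)$. Let $\Gamma$ be the unit circle, $\delta=j^{-1}\log^2j$ and $y=(x_3,r-1)/\delta$. Define
$$A=-jr^{-1}\zeta_0e_\varphi+\delta^{-1}\zeta_1\,(a_1e_3+a_2e_r+me_\varphi).$$
Here $\zeta_1$ decreases from $1$ to $0$ on $\log j\le|y|\le2\log j$. The function $\zeta_0$ decreases from $1$ to $0$, linearly in $\log d$, on $2\delta\log j\le d\le1/\log j$.

The first term of $A$ has energy $(1+o(1))E_j$, and the second has energy $O(j^2/\log^2j)$. Cutting $v$ off inside $|y|\le\log j$ gives a normalized spinor with $\|D_Au\|_2\le1/j$. So $A$ is a ring, and $\omega^{-1}D_A$ has an eigenvalue in $[-\frac12,\frac12]$.

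Continue this eigenvalue analytically along $A+\tau b$, $|\tau|\le1$, with $b$ from Lemma 6(d) [Kat76, Ch. VII]. The eigenfunctions are quasimodes, so the slope is at least $1$ and the eigenvalue vanishes for some $\tau$. Lemma 6(a) now gives $\kappa_j\le(1+o(1))E_j$.

*Existence.* Fix $j$. Along a minimizing sequence, $A_n$ is bounded in $\dot H^1$. The zero mode equation and the choice of $c_0$ give
$$\|u_n\|_{Y_2}\lesssim\|A_n\|_6\|u_n\|_{L^3(|x|<2)}.$$
By interpolation, $u_n$ is bounded in $Y_2$. Hence the mass, the Coulomb energy and the equation pass to a weak limit, which is a minimizer.

*Structure.* Dilate a minimizer so that $W[u]=1$. Choose a partition of unity $\sum\zeta_n^2=1$ of the half-plane such that $\sum|\nabla\zeta_n|^2\lesssim j/r^2$ and $\zeta_n$ is supported within $j^{-1/2}r_n$ of a point $x_n$ at distance $r_n$ from the axis. Then
$$\sum\frac{\|\zeta_nu\|_2^2}{|x_n|}=1+o(1),\qquad\sum\frac{r_n^2\|D_A(\zeta_nu)\|_2^2}{|x_n|}\lesssim j .$$
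The indices with $r_n\|D_A(\zeta_nu)\|_2>j^{0.9}\|\zeta_nu\|_2$ contribute $o(1)$ to the first sum. So some other index has $\zeta_nu\ne0$ and $r_n\le|x_n|\le1+o(1)$.

Apply Lemma 5 after dilating $r_n$ to $1$. It gives $r_nF(A)\ge(1-o(1))E_j$. Hence $r_n\to1$, $|x_n|\to1$ and $\kappa_j=(1+o(1))E_j$.

The initial dilation preserves the condition $N_R(A)\le c_0$ for $R\ge4$. For $2\le R\le4$ we have $N_R(A)=o(1)$ by (3.1), (3.2) and Lemma 1. Thus $A\in\mathcal K$, and it is a ring. ∎

### 3.2 Simplicity of the Zero Mode

**Lemma 8 (Spectral Gap).** *For $Q\in\mathcal K$, the operator $\mathcal D=\omega^{-1}D_Q$ has exactly one eigenvalue in $[-1,1]$, counted with multiplicity.*

*Proof.* Let $\mathcal B$ be the convex set of fields $a$ supported in $\mathbb T$ with
$$\|a\|_*\le j^{0.8},\qquad F(Q+a)\le F(Q)-j^{1.55}.$$
For $a\in\mathcal B$, the operator $D_{Q+a}$ has no zero mode. Indeed, by Lemma 6(a) such a mode would have $W=1+O(j^{-1/2})$, contradicting minimality.

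Let $P$ be the spectral projection of $\mathcal D$ for $[-j^{0.9},j^{0.9}]$. Its range consists of quasimodes. The Schur complement of $\omega^{-1}D_{Q+a}$ on this range is a Hermitian matrix
$$H(a)=P(\mathcal D+\omega^{-1}\sigma\cdot a)P+O(j^{-0.9}\|a\|_\infty^2).$$
It is continuous and invertible on $\mathcal B$, so its signature is constant there.

Let $a_0=\zeta_0r^{-1}e_\varphi$, where now $\zeta_0$ decreases from $1$ to $0$, linearly in $\log d$, on $2j^{-1/2}\le d\le1/4$. Then $\|a_0\|_\infty\lesssim1$ and $\|\nabla a_0\|_2\lesssim(\log j)^{-1/2}$. By (3.1), $F'(Q)a_0\le-j/\log j$. Consequently
$$a+j^{0.6}a_0\in\mathcal B\quad\text{whenever }\|a\|_*\lessapprox j^{0.75}\text{ and }F'(Q)a\le0.\tag{3.4}$$

Choose $\iota=\pm1$ with $\iota F'(Q)b\le0$. At $a=\iota j^{0.75}b+j^{0.6}a_0$ we have $\iota H\ge\iota\mathcal DP+\frac12j^{0.75}$. Let $V$ be the spectral subspace of $\iota\mathcal DP$ below $-\frac12j^{0.75}$. It follows that $\iota H$ has at most $\dim V$ negative eigenvalues throughout $\mathcal B$.

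Suppose the spectral subspace of $[-1,1]$ has dimension at least two. Choose $u_1,u_2$ in it that are orthonormal for the form $\langle b,S[\cdot]\rangle$, so that $1\lessapprox\|u_i\|_\omega\le1$. Let $U=(u_1,u_2)$ be the corresponding $2\times2$ matrix function, and put $S_k=\operatorname{tr}(\sigma U\sigma_kU^*)$. The singular value decomposition gives, pointwise,
$$\sum_{k=1}^3|S_k|^2\ge(\operatorname{tr}U^*U)^2\ge|u_1|^4.$$
By Lemma 6(b), $\|\zeta|u_1|^2\|_2\gtrapprox j$. So $\|\zeta S_k\|_2\gtrapprox j$ for some $k$. Diagonalizing $\sigma_k$ gives $S_k=S[v_+]-S[v_-]$, where $v_\pm$ is another orthonormal pair for the same form.

Apply Lemma 6(c) to $g=3\zeta^2S_k/\|\zeta S_k\|_2^2$ and subtract a suitable multiple of $b$. We obtain $a_1$ with
$$\|a_1\|_*\lessapprox1,\qquad\pm\langle a_1,S[v_\pm]\rangle\ge1.$$
By (3.4), one of the two fields $\pm j^{0.7}a_1+j^{0.6}a_0$ lies in $\mathcal B$. For this field:

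- $\iota H\le-\frac12j^{0.7}$ on one of the lines $\mathbb Cv_\pm$;
- $\iota H\le-\frac13j^{0.75}$ on $V$;
- the block coupling this line to $V$ has norm $\lessapprox j^{0.7}$.

So $\iota H$ is negative on a space of dimension $\dim V+1$, a contradiction. ∎

### 3.3 Proof of Theorem 3

Let $Q\in\mathcal K$, with normalized zero mode $\phi$, and put $\kappa=\kappa_j$. Lemma 3 applies by Lemma 8. For a field $b$ with $\lambda'(Q)b=\langle b,S[\phi]\rangle/\|\phi\|_\omega^2\ne0$, put
$$\nu(A)=-\frac{(F-\kappa W)'(A)b}{\lambda'(A)b}.\tag{3.5}$$
In this proof $b$ is the field of Lemma 6(d). By Lemma 2 there is a unique $\chi\in Y_{99}$ with
$$D_Q\chi=\kappa(|x|^{-1}-1)\phi,\qquad2\operatorname{Re}\langle\chi,\omega\phi\rangle=\nu(Q),\qquad\operatorname{Im}\langle\phi,\chi\rangle=0.\tag{3.6}$$
Differentiate $D_A\phi=\lambda\omega\phi$ and pair with $\chi$. This gives
$$\kappa W'(Q)a-\nu(Q)\lambda'(Q)a=\langle J,a\rangle,\qquad J=-2S[\phi,\chi].$$
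For $A\in\mathcal A$, the path $Q+\tau(A-Q)$ can be corrected by a multiple of $b$ so that $\lambda=0$, without leaving $\mathcal A$. Minimality therefore yields
$$\langle\nabla Q,\nabla(A-Q)\rangle\ge\langle J,A-Q\rangle\qquad(A\in\mathcal A).\tag{3.7}$$
In particular $-\Delta Q=J$ in $|x|<2$.

We claim that the constraint is inactive. Write $\chi=\chi_0+q\phi$ with $\langle\chi_0,\omega\phi\rangle=0$. Lemma 8 and the proof of Lemma 6(a) give $\|\chi_0\|_\omega\lesssim j^3$. Testing $-\Delta Q=J$ with $b$ gives $|\operatorname{Re}q|\lesssim j^4$, and $\operatorname{Im}q$ does not enter $J$.

Now apply Lemma 6(a) with nested cutoffs at fixed distances from $\Gamma$. For $\phi$, each step gains a factor $1/j$ by (2.1). So outside $\mathbb T$ the $Y_{100}$ norm of $\phi$ is $O(j^{-10})$. One step bounds the $Y_{99}$ norm of $\chi_0$ there by $O(j^3)$. Hence
$$\|\langle x\rangle^{100}J\|_{L^3(\mathbb T^c)}\le1.$$
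Let $\zeta_2$ equal $1$ for $|x|\le1.4$ and $0$ for $|x|\ge1.5$. Since $\zeta_2J=-\zeta_2\Delta Q$, for $|x|\ge2$ we get
$$|(-\Delta)^{-1}J(x)|\lesssim\frac{1+\|\nabla Q\|_2}{|x|}=\frac{o(j)}{|x|}.$$
By Lemma 1(a), $(-\Delta)^{-1}J$ is an interior point of $\mathcal A$. Taking it as $A$ in (3.7) shows that it equals $Q$. Thus
$$-\Delta Q=-2S[\phi,\chi]\quad\text{on }\mathbb R^3,\tag{3.8}$$
and $\nu(Q)$ does not depend on the choice of $b$.

Gauge invariance gives $\operatorname{div}J=0$, and hence $\int J=0$. Therefore $\operatorname{div}Q=0$, $Q\in H^2$, and $|Q|\le C_j|x|^{-2}$ for $|x|\ge2$, uniformly on $\mathcal K$.

Finally, every sequence in $\mathcal K$ has a weak limit point in $\mathcal K$, by the existence proof in Lemma 7. Since $F$ is constant on $\mathcal K$, the convergence is strong in $\dot H^1$. The uniform decay makes it strong in $H^1$. ∎

## 4. The $\varepsilon$-Modified System

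We now fix a large $j$ and put $\kappa=\kappa_j$. Constants may depend on $j$, $\hbar$ and $w$.

### 4.1 Technical Estimates

Fix $Q_0\in\mathcal K$. Since $S[\phi_{Q_0}]$ is nonzero and divergence-free, we may take $b$ in (3.5) to be smooth, compactly supported and divergence-free.

For $A$ near $Q_0$, the equation $\lambda(A-\tau b)=0$ has a solution $\tau=\lambda(A)/\lambda'(A)b+O(\lambda(A)^2)$. By Theorem 3, $A-\tau b\in\mathcal A$, so $(F-\kappa W)(A-\tau b)\ge0$. Taylor's formula gives, for a large constant $C_0$,
$$\mathcal F:=F-\Phi\ge\lambda^2,\qquad\Phi:=\kappa W-\nu\lambda-C_0\lambda^2.\tag{4.1}$$
By Lemma 7, every zero of $\mathcal F$ has the form $Q_\tau$ with $Q\in\mathcal K$ and $\frac12\le\tau\le2$.

Define the static part $\bar A$ and the remainder $A^\sharp$ by
$$\langle\nabla\bar A,\nabla a\rangle=\Phi'(A)a\quad\text{for all }a,\qquad A^\sharp=A-\bar A.$$
Note that $\bar Q_0=Q_0$.

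**Lemma 9 (Estimates for the Field).** *There is $\gamma>0$ such that, on a small $X$-ball about $Q_0$:*

*(a) $\|\bar A_1-\bar A_2\|_{H^1}\lesssim|A_1-A_2|_-$, and $\|\nabla\bar A\|_{L^2(|x|>R)}+\|\bar A\|_{L^6(|x|>R)}\lesssim\langle R\rangle^{-3/2}$;*

*(b) $\|\nabla A^\sharp\|_2^2\lesssim\mathcal F(A)$;*

*(c) $\|\bar A-Q_\tau\|_X\lesssim\mathcal F(A)^\gamma$ for some $Q\in\mathcal K$ and $\tau\in[\frac12,2]$.*

*Proof.* By Lemma 3, $\Phi'$ and $\Phi''$ are bounded with respect to $|\cdot|_-$. So $\Phi'(A)$ is represented by a current in $\langle x\rangle^{-20}L^{3/2}$, which is Lipschitz in $A$ for $|\cdot|_-$. Since $\Phi$ is gauge invariant, this current is divergence-free and has integral zero. Splitting it at $|x|=R/2$ and expanding the Newton kernel gives (a).

For (b), note that $\mathcal F'(A)a=\langle\nabla A^\sharp,\nabla a\rangle$. Hence
$$0\le\mathcal F(A-\tau A^\sharp)\le\mathcal F(A)-(\tau-C\tau^2)\|\nabla A^\sharp\|_2^2.$$
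Take $\tau$ small and fixed.

The bounds of Lemma 3 also hold for the holomorphic extensions to the complexified spaces, so $A\mapsto A^\sharp$ is analytic on $X$. By (a), its derivative at $Q_0$ is the identity plus a compact operator. Let $\pi$ be a projection onto the range of this derivative. By the implicit function theorem, $\Sigma=\{\pi A^\sharp=0\}$ is a finite-dimensional analytic manifold through $Q_0$, and every nearby $A$ lies within $C\|A^\sharp\|_X$ of it.

Apply this to $\bar A$. By (a) and (b), $\|(\bar A)^\sharp\|_X\lesssim\mathcal F(A)^{1/2}$. Since $\mathcal F$ is Lipschitz for the $\dot H^1$ norm, we find $A_1\in\Sigma$ with
$$\|\bar A-A_1\|_X+\mathcal F(A_1)\lesssim\mathcal F(A)^{1/2}.$$
Lemma 4, applied to $\mathcal F|_\Sigma$, gives (c). ∎

**Lemma 10 (Estimates for the Coulomb Energy).** *Let $A$ lie in a small $X$-ball about $Q_0$. Let $\psi=c\phi(A)+\xi\in H^1$, with $\xi\perp\phi(A)$ and $\|\psi\|_2^2=1-\mu\le1$. Then*
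$$F(A)-\kappa W[\psi]\ge\mathcal F(A)+\tfrac\kappa4(1-|c|^2)-C\big(\|D_A\psi\|_2+\|D_A\psi\|_2^2\big).\tag{4.2}$$
*Suppose further that $Q\in\mathcal K$ lies in the same ball, that $\|\nabla(A-Q)\|_2\lesssim\ell^\beta$, and that $\|D_A\psi\|_2+1-|c|^2\lesssim\ell$, where $\ell$ is small and $0<\beta\le1$. Then, with $\chi$ given by (3.6) for $Q$,*
$$\kappa W[\psi]\le\Phi(A)-\tfrac\kappa2\mu+2\operatorname{Re}\langle c\chi,D_A\psi\rangle+C\ell^{1+\beta}.\tag{4.3}$$

*Proof.* We have $1-|c|^2=\mu+\|\xi\|_2^2$ and
$$W[\psi]=|c|^2W(A)+2\operatorname{Re}\langle c(|x|^{-1}-1)\phi(A),\xi\rangle+W[\xi].$$
Here $W(A)$ is close to $1$, and $W[\xi]\le\frac14\|\xi\|_2^2+C\|\nabla\xi\|_2^2$ by Hardy's inequality. Also
$$|\kappa W(A)-\Phi(A)|\lesssim|\lambda|\le|c\lambda|+|\lambda|(1-|c|^2),$$
and $\lambda$ is small on the ball. Now (2.3) gives (4.2).

Under the further hypotheses, $|\lambda|+\|\nabla\xi\|_2\lesssim\ell$. By Lemma 3 and (3.6),
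$$\kappa\langle(|x|^{-1}-1)\phi(A),\xi\rangle=\langle\chi,D_A\xi\rangle+O(\ell^{1+\beta}).$$
Insert $D_A\xi=D_A\psi-c\lambda\omega\phi(A)$. By the second condition in (3.6), the last term contributes $-\nu(A)\lambda+O(\ell^{1+\beta})$ to $\kappa W[\psi]$. This proves (4.3). ∎

Cover $\mathcal K$ by finitely many of these balls. Choose a small $\delta_0$ such that the $3\delta_0$-neighborhood of each $Q\in\mathcal K$ lies in one of them. Let $\beta\le1/40$ be positive and no larger than any of the exponents $\gamma$, and set
$$\theta=\theta_j=\beta/2.$$

### 4.2 Local Existence and Trapping

For $A\in C^1_tL^2$, the potential $\tilde A$ is smooth with bounded derivatives. The first equation of (1.2) then has a unitary propagator preserving $H^1$ and $H^2$ [Kat70]. On bounded sets, the $L^2$ difference of two solutions is controlled by $\int\|A_1-A_2\|_2\,dt$. The same holds for the difference of the mollified currents, in every Sobolev norm.

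A contraction argument therefore gives a solution in $C_t(H^2\times H^2\times H^1)$ for data in that space. It conserves the mass and (1.3), and it continues as long as its $H^1\times H^1\times L^2$ norm stays bounded.

For $Q\in\mathcal K$ put
$$\mathcal V[Q]=\hbar\langle\phi_Q,-i(x\cdot\nabla+\tfrac32)\phi_Q\rangle.$$
Let $Q^*$ maximize this continuous function on $\mathcal K$, and let $\phi^*$ be its zero mode. We study the solution with data
$$\big(\sqrt{1-\mu}\,\phi^*_{\ell_0},\ Q^*_{\ell_0},\ 0\big),\qquad0\le\mu\le\ell_0,\qquad\varepsilon\le e^{-1/\ell_0}.\tag{4.4}$$
Since $F(Q^*)=\kappa W[\phi^*]$, its energy is $O(1)$.

Let $C_1$ be large and then $\delta$ small. Call $(t,\ell,Q)$, with $Q\in\mathcal K$, **good** if $\ell\ge\varepsilon^{1/100}$, $\|A(t)\|_2\le\delta$, and
$$\|A(t)_{1/\ell}-Q\|_X\le\delta_0,\qquad\|\nabla(A(t)_{1/\ell}-Q)\|_2\le C_1\ell^\beta.\tag{4.5}$$
The first bound in (4.5) implies
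$$\ell\lesssim\|A(t)\|_2^2\le\delta^2.\tag{4.6}$$

Given a good triple, put $t'=t+\ell^{11/20}$. We work with the rescaled functions $\psi(t+\ell s)_{1/\ell}$ and $A(t+\ell s)_{1/\ell}$ on $0\le s\le s_1=\ell^{-9/20}$, and call them $\psi$ and $A$ again. With $z=\ell^{-1}D_{\tilde A}\psi$, they satisfy
$$i\hbar\partial_s\psi=D_{\tilde A}z-\frac\kappa{|x|}\psi+\ell w(\ell x)\psi,\qquad(\partial_s^2-\Delta)A=-2\eta*\mathcal PS[\psi,z].\tag{4.7}$$
The mollifier $\eta$ now has width $\varepsilon/\ell\le\ell^{99}$.

**Lemma 11 (Trapping).** *If $(t,\ell,Q)$ is good, the solution exists up to time $t'$. On $[0,s_1]$ we have $\|A-Q\|_X\le2\delta_0$ and*
$$
\begin{gathered}
\|D_A\psi\|_2+\|\nabla\xi\|_2+1-|c|^2\lesssim\ell,\qquad\|\xi\|_2+\|\nabla A^\sharp\|_2+\|\partial_sA\|_2\lesssim\ell^{1/2},\\
\|A^\sharp\|_X\lesssim\delta^{1/2},\qquad\|\nabla(A-Q)\|_2\lesssim\ell^\beta.
\end{gathered}\tag{4.8}
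$$
*Moreover, (4.5) holds for some $(t',\ell',Q')$ with $\ell/2\le\ell'\le2\ell$.*

*Proof.* We argue by continuity, assuming $\|A-Q\|_X\le3\delta_0$. Energy conservation and the inequality
$$\|\nabla\psi\|_2\le\|D_{\tilde A}\psi\|_2+C\|\nabla A\|_2\|\nabla\psi\|_2^{1/2}\tag{4.9}$$
give $\|\nabla\psi\|_2\lesssim1$. Since $\|A-\tilde A\|_3\lesssim\ell^{49}$, we have $z=\ell^{-1}D_A\psi+O(\ell^{48})$ in $L^2$. The energy bound thus reads
$$\ell^{-1}\|D_A\psi\|_2^2+F(A)-\kappa W[\psi]+\tfrac12\|\partial_sA\|_2^2\le C\ell.$$
By (4.2), (2.3) and Lemma 9(b), this gives $\mathcal F(A)\lesssim\ell$ and the first line of (4.8).

It follows that $\|A(s)-A(0)\|_2\lesssim\ell^{1/20}$. By interpolation and Lemma 9(a), $\|\bar A(s)-\bar A(0)\|_X\lesssim\ell^{1/40}$. Also $\|A^\sharp\|_2\lesssim\delta\ell^{-1/2}$, so $\|A^\sharp\|_3\lesssim\delta^{1/2}$. This proves the second line of (4.8) and, for small $\delta$, closes the continuity argument.

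The last claim follows from Lemma 9(c) at $s=s_1$, with $\ell'=\tau\ell$. The constant obtained there does not depend on $C_1$ or $\delta$, and this fixes the choice of $C_1$. ∎

### 4.3 The Virial Inequality

Let $f_0$ be smooth and concave, with $f_0(\rho)=\rho$ on $[0,1]$ and $f_0$ constant on $[2,\infty)$. Put
$$R=\ell^{-2/5},\qquad f=Rf_0(\rho/R),\qquad h=f/\rho,$$
$$L=f\partial_\rho+\tfrac12\operatorname{div}(hx),\qquad\Lambda A=f\partial_\rho A+hA.$$
In the variables rescaled by $\ell$, define
$$\mathcal V_\ell=\hbar\langle\psi,-iL\psi\rangle-\langle\partial_sA,\Lambda A\rangle.$$
This expression is scale invariant. In the original variables it is the same functional with cutoff radius $\ell^{3/5}$.

Let $\Pi(\ell)=\ell^\theta$ if $w$ is a screening potential of order $\theta$, and $\Pi(\ell)=\mu/\ell$ if $w=0$.

**Lemma 12 (Growth of the Virial).** *In the setting of Lemma 11,*
$$\mathcal V_{\ell'}(t')\le\mathcal V[Q^*]+C\ell^\beta,\qquad\mathcal V_{\ell'}(t')-\mathcal V_\ell(t)\ge(t'-t)\big(C^{-1}\Pi(\ell)-C\ell^\beta\big).$$

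*Proof.* Insert $\psi=c\phi(A)+\xi$ and $A=\bar A+A^\sharp$, and use (4.8). We have $\|\Lambda\bar A\|_2\lesssim1$, $\|\Lambda A^\sharp\|_2\lesssim R\ell^{1/2}$ and $|\langle\xi,L\xi\rangle|\lesssim R\ell^{3/2}$. Hence $\mathcal V_\ell=\mathcal V[Q]+O(\ell^\beta)$.

Changing $R$ by a factor of at most two affects only the region $|x|\ge R/2$. By the same bounds and the decay of $\phi(A)$ and $\bar A$, it changes $\mathcal V_\ell$ by
$$O(R\ell)=O\big((t'-t)\ell^{1/20}\big).$$
This proves the first claim, and reduces the second to a lower bound for $\int_0^{s_1}\partial_s\mathcal V_\ell\,ds$.

*Step 1: The identity.* Put $U=\rho A$, and let $\nabla_{\mathbb S}$ be the gradient on the unit sphere. Integration by parts gives
$$-\langle\partial_sA,\Lambda\partial_sA\rangle-\langle\Delta A,\Lambda A\rangle=\frac12\int_0^\infty\!\!\int_{\mathbb S^2}\Big[f'\big(|\partial_sU|^2+|\partial_\rho U|^2\big)+(2h-f')\frac{|\nabla_{\mathbb S}U|^2}{\rho^2}\Big].$$
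Since $0\le f'\le h\le1$, this is at least
$$F_R(A):=\frac12\int_0^R\!\!\int_{\mathbb S^2}\Big[|\partial_\rho U|^2+\frac{|\nabla_{\mathbb S}U|^2}{\rho^2}\Big].$$
Note that $F_\infty=F$.

The kinetic part of the Pauli equation contributes
$$2\operatorname{Re}\langle z,([D_0,L]-\sigma\cdot f\partial_\rho\tilde A)\psi\rangle,$$
and the current contributes $2\langle S[\psi,z],\eta*\mathcal P\Lambda A\rangle$. Write $\eta*(1-\mathcal P)\Lambda A=\nabla g$. Since the coefficients of $\Lambda$ are Lipschitz, $\|\eta*\Lambda A-\Lambda\tilde A\|_3\lesssim\ell^{49}$. So the terms containing $\partial_\rho\tilde A$ cancel, and
$$\partial_s\mathcal V_\ell\ge\ell^{-1}\mathcal Q_A[\psi]+F_R(A)-\kappa W[\psi]+G-2\langle S[\psi,z],\nabla g\rangle-C\ell^{10},\tag{4.10}$$
where
$$\mathcal Q_A[u]=2\operatorname{Re}\langle D_Au,([D_0,L]+h\,\sigma\cdot A)u\rangle,\qquad G=\ell\int h\,\ell\rho\,|w'(\ell\rho)|\,|\psi|^2.$$
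A fixed amount of mass lies near the unit circle. So $G\gtrsim\ell^{1+\theta}$ for a screening potential.

*Step 2: The kinetic term.* Let $\vartheta=\frac\pi2\min\{1,(\rho/R)^{20}\}$ and $u=\psi\sin\vartheta$. On $|x|\le R$ the integrand of $\mathcal Q_A[\psi]$ is $2|D_A\psi|^2$. Therefore
$$\mathcal Q_A[\psi]=2\|D_A(\psi\cos\vartheta)\|_2^2+\mathcal Q_A[u]-2\int|\nabla\vartheta|^2|\psi|^2.$$
For $A=0$, integration by parts gives
$$\mathcal Q_0[u]=2\int\Big(f'|\partial_\rho u|^2+h\frac{|\nabla_{\mathbb S}u|^2}{\rho^2}\Big)-\frac12\int|u|^2\Delta\operatorname{div}(hx).$$
The last weight is supported in $\Omega_R$ and is $O(R^{-2})$, with an absolute constant. Also $|\nabla\vartheta|\le32\rho^{-1}\sin\vartheta$. Since $j$ is large, (2.1) gives $\mathcal Q_0[u]\ge2\int|\nabla\vartheta|^2|\psi|^2$.

By (4.8), Lemma 9(a) and the decay of $\phi(A)$,
$$\|\nabla u\|_2\lesssim\ell,\qquad\|u\|_4^2\lesssim\ell^{3/2},\qquad\||\bar A|u\|_2\lesssim\ell/R.$$
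Since $\|h\|_6\lesssim R^{1/2}$ and $\|A^\sharp\|_6\lesssim\ell^{1/2}$, Hölder's inequality gives
$$|\mathcal Q_A[u]-\mathcal Q_0[u]|\lesssim\int h|A||u|\big(|\nabla u|+|A||u|\big)\lesssim\ell^{2.3}.$$
Now use $\|v\|_2^2\ge2\operatorname{Re}\langle c\chi,v\rangle-\|\chi\|_2^2$ with $v=\ell^{-1}D_A(\psi\cos\vartheta)$. By the decay of $\chi$, we have $\langle\chi,v-z\rangle=O(\ell^{-1}R^{-20})$. Hence
$$\ell^{-1}\mathcal Q_A[\psi]\ge4\ell\operatorname{Re}\langle c\chi,z\rangle-2\ell\|\chi\|_2^2-C\ell^{1.3}.\tag{4.11}$$

*Step 3: The local field energy.* Let $A^\flat\in\dot H^1$ equal $A^\sharp$ for $|x|\le R^{1/2}$ and be harmonic outside. Expand in spherical harmonics. In degree $n\ge1$, among functions with a given value at $\rho=R^{1/2}$, the integral
$$\int_{R^{1/2}}^R\big(|U'|^2+n(n+1)\rho^{-2}|U|^2\big)d\rho$$
is minimized by a multiple of $\rho^{-n}+\frac n{n+1}R^{-2n-1}\rho^{n+1}$. The minimum is at least $1-2R^{-3/2}$ times the integral for the harmonic extension $\rho^{-n}$ over $(R^{1/2},\infty)$. In degree zero the latter integral vanishes. Thus
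$$F(A^\flat)\le F_R(A^\sharp)+CR^{-3/2}\ell.$$
Moreover $\|A^\flat\|_X\lesssim R^{1/4}\ell^{1/2}$ and $|A^\flat-A^\sharp|_-\lesssim R^{-9}$. In particular (4.1) applies to $\bar A+A^\flat$. By Lemma 9(a),
$$F_R(A)=F(\bar A)+\Phi'(A)A^\sharp+F_R(A^\sharp)+O(R^{-3}+R^{-3/2}\ell^{1/2}).$$
Combining these facts,
$$F_R(A)\ge F(\bar A+A^\flat)-C\ell^{1.1}\ge\Phi(\bar A+A^\flat)-C\ell^{1.1}\ge\Phi(A)-C\ell^{1.1}.\tag{4.12}$$

Inserting (4.3), (4.11) and (4.12) into (4.10) gives
$$\partial_s\mathcal V_\ell\ge C^{-1}\ell\,\Pi(\ell)-C\ell^{1+\beta}+2\ell\operatorname{Re}\langle\chi,\bar cz-\chi\rangle-2\langle S[\psi,z],\nabla g\rangle.\tag{4.13}$$
It remains to show that the last two terms have integral $O(s_1\ell^{1+\beta})$.

*Step 4: The oscillating term.* Since $\langle\phi_Q,\chi\rangle$ is real, there is a real multiple $a$ of $b$ such that $\chi-\sigma\cdot a\,\phi_Q\perp\phi_Q$. By Lemma 2 there is $v\in Y_{98}$ with
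$$v\perp\phi_Q,\qquad D_Qv+\sigma\cdot a\,\phi_Q=\chi.$$
These objects are bounded uniformly in $Q$, by compactness.

Put $c_1=\langle\phi_Q,\psi\rangle$ and $c_2=\langle v,\psi\rangle$. Then $c_1=c+O(\ell^\beta)$ and $c_2=O(\ell^\beta)$. From (4.7), (3.6) and (3.8) we obtain $\partial_sc_1=O(1)$ and
$$i\hbar\,\partial_sc_2=\langle D_Qv,z-c\chi\rangle+O(\ell^\beta),$$
$$\partial_s\langle\partial_sA,a\rangle=-2\operatorname{Re}\langle\sigma\cdot a\,\phi_Q,\bar cz-\chi\rangle+O(\ell^\beta).$$
Consequently
$$\operatorname{Re}\langle\chi,\bar cz-\chi\rangle=\partial_s\Big[\operatorname{Re}(i\hbar\,\bar c_1c_2)-\tfrac12\langle\partial_sA,a\rangle\Big]+O(\ell^\beta).$$
The bracket is bounded, so the integral is $O(1+s_1\ell^\beta)=O(s_1\ell^\beta)$.

*Step 5: The gauge term.* Since $\operatorname{div}A=0$, we have $\operatorname{div}\Lambda A=h'\partial_\rho(x\cdot A)$. So $g$ is harmonic in $|x|<R/2$. Integration by parts and Hardy's inequality give
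$$\|\nabla g\|_2\lesssim\|RA/\rho\|_{L^2(|x|>R)}\lesssim R\ell^{1/2},\qquad\|\nabla\partial_sg\|_2\lesssim\|\partial_sA\|_2\lesssim\ell^{1/2}.$$
Let $q\in\dot H^1$ be any function harmonic in $|x|<R/2$, with $\|\nabla q\|_2=1$. Then $|q(0)|\lesssim R^{-1/2}$, and $|q-q(0)|\lesssim R^{-3/2}|x|$ on $|x|<R/4$. Using $|\psi|^2\le2|\phi(A)|^2+2|\xi|^2$, we get
$$\int|q-q(0)|\,|\psi|^2\lesssim R^{-3/2}+\ell\lesssim\ell^{3/5}.$$
The continuity equation $\hbar\partial_s|\psi|^2=-2\operatorname{div}S[\psi,z]$ and conservation of mass give
$$2\langle S[\psi,z],\nabla g\rangle=\hbar\int\big(g-g(s,0)\big)\,\partial_s|\psi|^2.$$
Integrating by parts in $s$, the integral of this term is $O((R+s_1)\ell^{1.1})=O(s_1\ell^{1.1})$.

Integrating (4.13) and using $\ell s_1=t'-t$ completes the proof. ∎

*Proof of Theorem 4.* Take the data (4.4) with $\mu=0$. The triple $(0,\ell_0,Q^*)$ is good. Lemma 11 generates triples $(t_n,\ell_n,Q_n)$ for as long as they remain good. Put $v_n=\mathcal V_{\ell_n}(t_n)-\mathcal V[Q^*]$, so that $v_0=O(\ell_0)$.

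Since $\beta=2\theta$ and $\delta$ is small, Lemma 12 gives
$$v_{n+1}-v_n\gtrsim\ell_n^\theta(t_{n+1}-t_n),\qquad v_{n+1}\lesssim\ell_n^{2\theta}.$$
In particular $v_1\gtrsim\ell_0^{\theta+11/20}\gtrsim\ell_0+t_1^2$. For $n\ge1$ it follows that $\sqrt{v_{n+1}}-\sqrt{v_n}\gtrsim t_{n+1}-t_n$. Therefore
$$\ell_n^{2\theta}\gtrsim\ell_0+t_n^2.\tag{4.14}$$
For small $\ell_0$ this keeps $\ell_n\ge\varepsilon^{1/100}$.

In the original variables, (4.8) gives $\|D_{\tilde A}\psi\|_2+\|\partial_tA\|_2\lesssim1$. Hence $\|A(t)\|_2\lesssim\ell_0^{1/2}+t$. So the triples remain good up to a time $T$ independent of $\ell_0$ and $\varepsilon$. By (4.14), the $t_n$ reach $T$ after finitely many steps.

On $[t_n,t_{n+1}]$, each of $W[\psi]$, $\|\nabla\psi\|_2$ and $F(A)$ is comparable to $1/\ell_n$, by (4.8). The bounds (4.6) and (4.14) finish the proof. ∎

### 4.4 Proof of the Main Result

*Proof of Theorem 1.* Take the solutions of Theorem 4 with $\ell_0\to0$ and $\varepsilon=e^{-1/\ell_0}$. The continuity equation gives $|\partial_t\||x|\psi\|_2|\lesssim\|D_{\tilde A}\psi\|_2$, so
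$$\||x|\psi(t)\|_2\lesssim\ell_0+t.\tag{4.15}$$

On compact subsets of $(0,T]$, the triple $(\psi,A,\partial_tA)$ is bounded in $H^1\times H^1\times L^2$. Its time derivative is bounded in $H^{-1}\times L^2\times H^{-1}$. By the Arzelà-Ascoli theorem, a subsequence converges weakly for every $t\in(0,T]$ to a weakly continuous limit.

By Rellich's theorem, $A$ and $\tilde A$ converge strongly in $L^q_{\rm loc}$ for $q<6$. By (4.15), $\psi$ converges strongly in $L^2\cap L^4$. Hence $D_{\tilde A}\psi$ converges weakly in $L^2$, and the current converges weakly in $L^{6/5}$, to the corresponding expressions for the limit. So the limit solves (1.2) with $\varepsilon=0$.

The mass and $W[\psi]$ converge. All upper bounds, including the one on the energy, pass to the limit by lower semicontinuity. The lower bounds on $\|\nabla\psi\|_2$ and $\|B\|_2^2=2F(A)$ follow from the one on $W[\psi]$, by Hardy's inequality and (4.9). For each $t$, a dilate of the limiting potential is still within $2\delta_0$ of $\mathcal K$ in $X$, so (4.2) bounds the energy from below.

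Finally, the equations are invariant under the time reversal
$$(\psi,A)(t)\mapsto(\sigma_2\bar\psi,-A)(T-t).$$
Applying it and returning to the units of (1.1) gives the required solution. ∎

*Proof of Theorem 2.* Take the data (4.4) with $\ell_0=\mu$. As long as $\ell_n\le\mu^{1/(1+\theta)}$ we have $\Pi(\ell_n)\ge\ell_n^\theta$, and the proof of Theorem 4 applies unchanged.

By (4.14), $\ell_n$ first exceeds $\mu^{1/(1+\theta)}$ at a time $O(\mu^{\theta/(1+\theta)})$, and it is then comparable to that value. Stop there. Let $\varepsilon\to0$ with $\mu$ fixed, along a subsequence for which the stopping times converge. Pass to the limit as above, and reverse time. ∎

## 5. Open Problems

### 5.1 The Exact Coulomb Potential

The screening hypothesis is used only for the lower bound on $G$ in (4.10). Without it, we cannot exclude that the expanding ring radiates away its kinetic energy and comes to rest at a very small scale. We expect that this does not happen if a minimizer is nondegenerate modulo dilations, and that one then obtains collapse with $w=0$ at the rate $(T-t)^{-2}$. We have proved neither the nondegeneracy nor this implication.

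### 5.2 All Supercritical Charges

Our solutions have exactly the critical mass of their family of rings, and we do not expect them to be stable. It would be interesting to prove collapse of normalized solutions for every $Z>Z_c$. This seems to require information on the decay and multiplicity of the zero modes that determine $Z_c$, which large angular momentum supplied for us.
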